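# Hybrid Inflation without Fine Tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersymmetric hybrid inflation driven by soft terms usually needs a tuning of a percent or worse, and its simplest versions give a blue spectrum. We construct a model with neither defect. It has four chiral fields and an Abelian discrete symmetry. Every allowed operator is present with a coefficient of order one in Planck units, so that $m_{3/2}/M$ is the only small parameter. The inflaton is an accidental Goldstone boson, and its slope comes from a pole at the critical point of the waterfall field. This gives $n_s=1-4/(3N)$, independently of the couplings. For representative couplings the observed amplitude fixes $m_{3/2}\approx3\times10^6$ GeV and $H\approx20$ TeV, and then $n_s\approx0.966$. The waterfall field is not a modulus, and it decays long before nucleosynthesis.

## 1. Introduction

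The microwave background gives us two numbers about inflation, the amplitude of the fluctuations and their tilt. One would like to obtain both from scales that particle physics already contains. Hybrid inflation [1] built from flat directions and soft terms [2] is an attractive candidate, since it involves only the gravitino mass $m_{3/2}$ and the reduced Planck mass $M$.

Berkooz, Dine and Volansky [3] asked how much tuning such models need. Their best case, $W=\chi\phi^3/M$, requires the vacuum energy to exceed its natural value by a factor ${\cal N}\approx500$. They also argued that the waterfall field $\chi$ must be a modulus. Its late decay is then harmless only if its mass squared is tuned to $10^4m_{3/2}^2$, which can replace the first tuning, or if it ends at a point of enhanced symmetry. Their spectral index exceeds one, while CMB data now give $n_s=0.9682\pm0.0032$ [4].

Two kinds of remedy have been studied. Hilltop versions of the model obtain a red tilt from an $A$-term, but still need an inflaton mass squared of order $10^{-2}V_0/M^2$, where $V_0$ is the vacuum energy [5]. Alternatively, the inflaton can be a pseudo-Goldstone boson. The work closest to ours is that of Cohn and Stewart [6], who obtained the continuous symmetry as an accident of a non-Abelian discrete group, with both ordinary and mutated hybrid exits. In their models the symmetry breaking scale and $V_0$ are separate inputs. Ross and Germán [7] fit the amplitude and the tilt in such a model by choosing two small ratios of scales. The tilt is also an input in the non-supersymmetric model of [8]. It was argued in [6,7] that an Abelian group cannot supply the hybrid exit.

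In this note we show that the flatness, the amplitude and the tilt can all follow from $m_{3/2}/M$, and that an Abelian group suffices. We know of no earlier model that does this. The mechanism has two parts.

- The supersymmetric mass of $\chi$ is a sum of two terms, each automatically of order $m_{3/2}$. Their relative phase is the inflaton, so their interference triggers the waterfall.
- The symmetry allows a tadpole of order $m_{3/2}^3$ for $\chi$. Where the mass of $\chi$ passes through zero, the tadpole produces a pole in the inflaton potential, and this pole dominates every unknown operator.

A slope generated by a displaced waterfall field is the idea of mutated and smooth hybrid inflation [9], and the spectra of inverse power potentials are given in [10]. Tadpoles were used to control the end of inflation in [3,11]. What is new here is that the most general Lagrangian with our symmetry selects one inverse power, with the right size.

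By the absence of tuning we mean that the couplings need only satisfy inequalities between numbers of order one. As in [3], we do not count the cancellation of the present cosmological constant. Nor do we address the weak scale hierarchy.

Section 2 presents the model, and section 3 computes the fluctuations. Section 4 treats the end of inflation. In section 5 we discuss reheating and the moduli problem, and compare with the data. Section 6 describes a variant with TeV soft masses, and section 7 concludes.

## 2. Flatness from an Abelian Symmetry

Write

$$m=m_{3/2},\qquad \epsilon=\sqrt{m/M},\qquad f=\sqrt{mM}=\epsilon M. \tag{1}$$

We assume gravity mediation by a neutral hidden sector whose scalars have masses of at least order $m$. Its superpotential is proportional to $m$, which is the only explicit breaking of $R$ symmetry. Thus $m$ is a holomorphic spurion with the charge of $W$. We take the Standard Model scalars to sit at the origin during inflation.

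### 2.1 A Model with Four Fields

The symmetry is $Z_7\times Z_3^R\times Z_2$, with the following charges.

| | $\Phi_1$ | $\Phi_2$ | $\Phi_3$ | $\chi$ | $W$ |
|---|---|---|---|---|---|
| $Z_7$ | $-3$ | 1 | 0 | 3 | 0 |
| $Z_3^R$ | 1 | 1 | 1 | 1 | 1 |
| $Z_2$ | 1 | 1 | 1 | 0 | 0 |

During inflation all fields are at most of order $f$. Assign degree one to each field and degree two to $m$. A term of degree $d$ in $W$ contributes to the potential at order $m^2f^2\epsilon^{d-4}$. A term of degree $d$ in the Kähler potential $K$ contributes at order $m^2f^2\epsilon^{d-2}$. Since $m^2f^2\epsilon^2=m^4$, everything larger than $m^4$ comes from $W$ through degree five and $K$ through degree three.

Apart from the constant, $Z_3^R$ permits three kinds of term in $W$ to this order: one field, four fields, or $m$ times three fields. In $K$ it permits a field times a conjugate field, three fields, or $\bar m$ times one field, along with their conjugates. The group $Z_7\times Z_2$ then has three effects.

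1. It forbids all terms with one field, and makes the quadratic part of $K$ diagonal.
2. It leaves exactly one cubic monomial, $\chi\Phi_1\Phi_3$.
3. It allows a quartic monomial $\Phi_1^i\Phi_2^j\Phi_3^k\chi^l$ only if $l$ is even and $j-3i+3l\equiv0 \pmod 7$. For $l=0$ this gives $(i,j)=(0,0)$ or $(1,3)$. For $l=2$ it gives $(2,0)$ or $(0,1)$. For $l=4$ there is no solution.

In terms of $z_i=\Phi_i/f$ and $\xi=\chi/f$, the quartic superpotential is therefore $mf^2w$, with

$$w=w_0+\tfrac12\mu\,\xi^2,\qquad w_0=\lambda_1z_1z_2^3+\lambda_2z_3^4,\qquad \mu=y_1z_1^2+y_2z_2z_3 . \tag{2}$$

The full potential is

$$V=V_0+m^2f^2\,U-\Big(c\,\frac{m^2}{M}\chi\Phi_1\Phi_3+{\rm c.c.}\Big)+O(m^4), \tag{3}$$

$$U=\sum_i|\partial_iw|^2+|\partial_\xi w|^2+\sum_is_i|z_i|^2-S|\xi|^2-2\,{\rm Re}\sum_aA_aw_a . \tag{4}$$

Here $w_a$ runs over the four monomials of $w$, and we take $S>0$.

The remainder in (3) is $m^4$ times a function of $z_i$ and $\xi$ with slope of order one. It includes the quantum corrections, which often obstruct low scale hybrid inflation [12]. Their cutoff-dependent parts renormalize operators that we have already counted. Their finite parts come from fields with masses of order $m$, and are of order $m^4/16\pi^2$.

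At $\chi=0$, $U$ has an accidental $U(1)$ symmetry under which the $z_i$ have charges $(-3,1,0)$. The same structure is used in supersymmetric axion models [13]. Its Goldstone boson $\phi$ has a potential of order $m^4$, and hence a mass of order $\epsilon m$. The two terms in $\mu$, however, have different charges, $-6$ and $1$. The mass of $\chi$ therefore changes by order $m$ around the Goldstone circle, although no $|\Phi_i|$ changes. This is how an Abelian symmetry provides an exit.

We require three things of the couplings.

- **(a)** At $\chi=0$, $U$ has a circle of minima, with positive masses in the five transverse $\Phi$ directions.
- **(b)** One eigenvalue of the $\chi$ mass matrix has a simple zero on the circle, where the other is positive. The tadpole in (3) is not orthogonal to the light eigenvector.
- **(c)** After passing this zero, the fields fall to the minimum on the $\chi$ axis.

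Conditions (a) and (b) are open conditions that do not involve $\epsilon$. We now show that they can be met, and return to (c) in section 4.

### 2.2 An Example

Take $s_i=1$, all $A_a=A=4$, and

$$w_0=\frac{z_1z_2^3}{3\sqrt3}+\frac{z_3^4}{4},\qquad \mu=y\Big(z_1^2+\frac{z_2z_3}{\sqrt3}\Big). \tag{5}$$

At $\chi=0$ the potential is $U_0=\sum_i|\partial_iw_0-\bar z_i|^2$. It vanishes on the circle

$$z=(e^{-3i\theta},\ \sqrt3\,e^{i\theta},\ 1),\qquad \phi=\sqrt{24}\,f\theta , \tag{6}$$

where $\phi$ is canonically normalized.

The value $A=4$ only simplifies the arithmetic. For any $A>2\sqrt3$, let $\beta$ be the larger root of $3\beta^2-A\beta+1=0$. The circle (6) rescaled by $\sqrt\beta$ has $\partial_iw_0=\beta\bar z_i$ and is stationary. On it, $\partial_i\partial_jw_0$ has singular values $\sigma=3\beta,3\beta,\beta$, and the masses squared are $(\sigma\pm\beta)(\sigma\pm1/\beta)m^2$. All are positive except that of $\phi$, so (a) holds.

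Returning to $A=4$, the two masses of $\chi$ are

$$m_\pm^2=m^2\big(|\mu|^2\pm2|\mu|-S\big),\qquad |\mu|=2y\,|\cos(7\theta/2)| . \tag{7}$$

Thus (b) holds whenever $2y>1+\sqrt{1+S}$ and the phase of $c$ is generic. For numerical estimates we use

$$S=8,\qquad y=5/2 . \tag{8}$$

The zero of $m_-^2$ is then at $|\mu|=4$. There $|d|\mu|/d\theta|=21/2$, so that $|dm_-^2/d\phi|=(63/\sqrt{24})\,m^2/f\approx12.9\,m^2/f$.

### 2.3 The True Vacuum

At large $\chi$ the $\Phi_i$ have masses of order $\chi^2/M$, and the $Z_2$ keeps them at zero. The first term that lifts the $\chi$ axis is $W=\lambda\chi^7/7M^4$. Terms $m^k\chi^j$ with $k\geq1$ could compete with it at the minimum only for $k=1$ and $j\le2$, and these are forbidden.

Define $b=\lambda|\chi|^5/mM^4$ and minimize over the phase of $\chi$. Then

$$V=V_0+m^2|\chi|^2\Big(-S+b^2-\tfrac27Ab\Big). \tag{9}$$

The minimum, $|\chi|=v$, lies at $6b^2-Ab-S=0$. Setting $V=0$ there gives

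$$v=(b/\lambda)^{1/5}\epsilon^{2/5}M,\qquad V_0=u\,m^2v^2,\qquad H=\hat h\,\epsilon^{2/5}m, \tag{10}$$

where $u=S-b^2+2Ab/7$ and $\hat h=(u/3)^{1/2}(b/\lambda)^{1/5}$. In the example, with $\lambda=1$ and the same $A$, we have $b=1.54$, $u=7.40$ and $\hat h=1.71$.

The unknown terms in (3) contribute to the slow roll parameter $\eta$ at order $\epsilon^2m^2/H^2\sim\epsilon^{6/5}$. There is consequently no $\eta$ problem. The argument of [3] that $v$ must be of order $M$ assumed an inflaton mass of order $m$, and does not apply here.

## 3. Inflation near the Critical Point

Let $x$ be the distance in $\phi$ from the zero of $m_-^2$, counted positive on the stable side. Let $\psi$ be the canonical light component of $\chi$. The other six scalars have masses of order $m\gg H$ and can be integrated out. Then

$$V=V_0+\tfrac12\kappa x\psi^2-t\psi+\dots,\qquad \kappa=\hat\kappa\,\frac{m^2}{f},\qquad t=\hat t\,m^3 . \tag{11}$$

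By (b), $\hat\kappa$ and $\hat t$ are nonzero numbers of order one, and we choose the sign of $\psi$ so that $t>0$. In the example $\hat\kappa=12.9$ and $\hat t=\sqrt2|c|\cos\delta$, where $\delta$ is the angle between the tadpole and the light direction. We use $\hat t=1$.

For $x>0$ the field $\psi$ sits at $t/\kappa x$, which leaves

$$V_{\rm eff}=V_0-\frac{t^2}{2\kappa x}+V_{\rm reg}(x). \tag{12}$$

The regular part collects the $O(m^4)$ terms of (3), the $x$ dependence of the tadpole, and the higher terms in $m_-^2(x)$. Its slope is of order $m^4/f$. The slope of the pole is larger by a factor of order $(f/x)^2$.

The pole therefore attracts the field from a fraction of the circle that is independent of $\epsilon$. As in [3], we assume that $\chi$ starts near the origin. We also assume that the $\Phi_i$ start in this basin of attraction.

Let $N$ be the number of e-foldings that remain. The slow roll equation $3H^2\,dx/dN=t^2/2\kappa x^2$ gives

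$$x^3=\frac{t^2N}{2\kappa H^2},\qquad \eta=\frac{V_{\rm eff}''}{3H^2}=-\frac{2}{3N}. \tag{13}$$

The other slow roll parameter is negligible, so

$$n_s=1-\frac{4}{3N},\qquad \frac{dn_s}{d\ln k}=-\frac{4}{3N^2}. \tag{14}$$

This agrees with the formula of [10] for the first inverse power. All the couplings have dropped out. The power is fixed simply because a generic zero of $m_-^2$ is a simple zero.

The amplitude is $A_s^{1/2}=(H/2\pi)\,dN/dx=3NH/2\pi x$. Using (10), (11) and (13),

$$A_s^{1/2}=\frac{3}{2\pi}N^{2/3}\left(\frac{2\hat\kappa\hat h^5}{\hat t^{\,2}}\right)^{1/3}\sqrt{\frac mM}. \tag{15}$$

The power of $m/M$ is the same as in the best model of [3], but no tuned factor multiplies it.

We will find in section 5 that $N\approx39$. In the example, (15) then reads $A_s^{1/2}=39.7\,\epsilon$. The measured value $A_s=2.1\times10^{-9}$ [14] gives

$$\epsilon=1.15\times10^{-6},\qquad x/f=3.4\times10^{-3},\qquad \kappa x/H^2\approx840. \tag{16}$$

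It remains to check the approximations. From (13), $x/f\sim N^{1/3}\epsilon^{2/5}$ and $\kappa x/H^2\sim N^{1/3}\epsilon^{-2/5}$. Hence $\psi$ is heavy, and only one field fluctuates. The neglected effects are as follows, up to coefficients of order one.

| Effect | Relative size | Scaling | Example |
|---|---|---|---|
| Slope of $V_{\rm reg}$ | $2\hat\kappa x^2/\hat t^2f^2$ | $\epsilon^{4/5}$ | $3\times10^{-4}$ |
| Terms $m^2\psi^4/f^2$ | $\psi^2/\hat\kappa fx$ | $\epsilon^{4/5}$ | $2\times10^{-8}$ |
| Kinetic energy and lag of $\psi$ | $H^2/N\kappa x$ | $\epsilon^{2/5}$ | $3\times10^{-5}$ |
| Variation of $H$ | $x^2/3NM^2$ | $\epsilon^{14/5}$ | $10^{-19}$ |

Each vanishes as a power of $m/M$. The largest correction to (14) is the usual next order in slow roll. It is of order $\ln N/N^2$, and affects $n_s$ at the level of $10^{-3}$.

## 4. The End of Inflation

### 4.1 Crossing the Critical Point

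Slow roll fails at $N\sim1$, while $\psi$ is still heavy. The field $\psi$ continues to follow its minimum until $x\sim\psi\sim(t/\kappa)^{1/2}$. Both fields then evolve at the rate $(\kappa t)^{1/4}$, which is the only rate that can be formed from (11). It exceeds $H$ by a factor of order $\epsilon^{-3/20}$, about 9 in the example.

The quantum fluctuations of $\psi$ at this time are also of order $(\kappa t)^{1/4}$. Therefore

$$\frac{\delta\psi}{\psi}\sim\Big(\frac{\kappa^3}{t}\Big)^{1/4}\sim(\hat\kappa\epsilon)^{3/4}\approx2\times10^{-4}. \tag{17}$$

The crossing is fast and classical, so it produces no spike in the spectrum. The whole discrete group is broken during inflation, and every Hubble patch leaves the critical point in the same direction. No defects form at the crossing.

### 4.2 Can the Fields Be Trapped?

Inflation would fail to end if the fields were caught in a local minimum with $\chi\sim f$. We examine this for the couplings (5).

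Write $\xi^2=Pe^{i\alpha}$, $F_i=\partial_iw_0$ and $|F|^2=\sum_i|F_i|^2$. Then

$$U=U_0-(S+B+D)P+GP^2, \tag{18}$$

where

$$G=\tfrac14\sum_i|\partial_i\mu|^2,\quad B=4\,{\rm Re}(e^{i\alpha}\mu),\quad D=-|\mu|^2-X,\quad X={\rm Re}\Big(e^{i\alpha}\sum_i\bar F_i\partial_i\mu\Big).$$

Rescale $z\to\sqrt\rho\,z$ and minimize over $P$. Wherever the minimum has $P>0$, the result is

$$\tilde U(\rho)=U_0(\rho)-\frac{(S+B\rho+D\rho^2)^2}{4G\rho},\qquad U_0(\rho)=|F|^2\rho^3-8\,{\rm Re}\,w_0\,\rho^2+|z|^2\rho . \tag{19}$$

For the example (8) there is no barrier between the critical point and the $\chi$ axis. On the circle $G=25/3$, and at the optimal $\alpha$ we have $\tilde U=-(8+2|\mu|-|\mu|^2)^2/4G$. This decreases as $|\mu|$ goes from 4 to 1. At $|\mu|=1$ we have $B=4$ and $D=-3$, so that

$$\tilde U'(\rho)=5(1-\rho)(1-3\rho)+\frac{(8+4\rho-3\rho^2)(8-4\rho+9\rho^2)}{4G\rho^2}. \tag{20}$$

For $0<\rho\le1$ the first term is at least $-5/3$, and the second exceeds $1.8$. The potential thus falls monotonically as $\rho\to0$ and $P\to\infty$.

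A stronger statement holds for larger couplings. Fix $S/y^2$ between 1 and 4. *Above a threshold in $y$, which does not depend on $m/M$, every stationary point of $U$ with $\chi\ne0$ has an unstable direction.*

To prove this, suppose that there is a sequence of stationary points with $y\to\infty$, $P>0$ and no unstable direction. Stationarity in $P$ requires $z\neq0$ and $S+B+D>0$. The conditions $\tilde U'(1)=0$ and $\tilde U''(1)\ge0$ are

$$4G\,U_0'=(S+B+D)(3D+B-S), \tag{21}$$

$$4G\,U_0''\ \ge\ 2S^2+4BD+6D^2\ \ge\ 2S^2-\tfrac23B^2 . \tag{22}$$

If $z$ is bounded along a subsequence, then $G$ and $B^2$ grow at most as $y^2$, while $S^2$ grows as $y^4$. This contradicts (22), so $|z|\to\infty$.

Now $|\mu|^2<S+4|\mu|+|X|$ and $X=O(y|z|^4)$, so $\mu/(y|z|^2)\to0$. The direction of $z$ therefore approaches the cone $\mu=0$. The vector $F$ vanishes only on the $z_1$ axis, which is not in this cone. Hence $U_0'=3|F|^2(1+o(1))$.

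Both factors in (21) are then positive. Their product is at most $(2D+B)^2$, and $0<2D+B\le2|X|+2$. It follows that

$$X^2\ge3G|F|^2\,(1-o(1)). \tag{23}$$

On the cone, however, $X^2<3G|F|^2$. If $z_3=0$, then $z_1=0$ and $X=0$. Otherwise we can scale the $|z_i|$ to $(\sqrt q,\sqrt3\,q,1)$. Then $|F_i|=(q^3,\sqrt3\,q^{5/2},1)$ and $|\partial_i\mu|=y(2\sqrt q,1/\sqrt3,q)$. The triangle inequality gives

$$\frac{4}{y^2}\big(3G|F|^2-X^2\big)\ge3q^8+5q^7+21q^6+12q+1-\big(q^5+16q^{9/2}+8q^{7/2}+q^2\big). \tag{24}$$

For $1\le p\le6$ we have $5q^p\le(p-1)q^6+(6-p)q$. The bracket in (24) is therefore at most $16.2\,q^6+9.8\,q$, and the right side is positive. The directions on the cone form a compact set, so this contradicts (23) and proves the claim.

Beyond the critical point the energy is below that of the circle. Since $U_0\ge0$, the fields cannot come to rest at $\chi=0$. By (24) the $F$-terms cannot cancel at large $z$, so the region $U<0$ is unbounded only along the $\chi$ axis. With Hubble friction, every homogeneous trajectory thus escapes along this axis, apart from the exceptional ones that end on a saddle.

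The estimates are strict and survive small changes of the couplings. The other minima of $U_0$ have $|\mu|\le y$, and are unstable in $\chi$ because $S>y^2$. Conditions (a), (b) and (c) therefore hold together on an open set of couplings.

We have not determined the threshold in $y$. For the particular values (8) we have shown only that there is no barrier, and our numerical estimates assume that the fields do reach the axis.

## 5. Reheating and the Moduli Problem

Give $H_uH_d$ the charges of $\chi^2$. The coupling $\chi^5H_uH_d/M^4$ is then allowed, and it generates a Higgsino mass $\mu_H\sim m$ by the Kim–Nilles mechanism [15].

From (9), the radial mode of $\chi$ has mass $m_r=(10S+5Ab)^{1/2}m$, which is $10.5\,m$ in the example. Its width into Higgsinos is $25\mu_H^2m_r/8\pi v^2$. We accordingly write

$$\Gamma=\gamma\,\frac{m^3}{v^2},\qquad T_R=\Big(\frac{90}{\pi^2g_*}\Big)^{1/4}\sqrt{\Gamma M}, \tag{25}$$

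and use $\gamma=10$ and $g_*=107$.

The universe is matter dominated from the end of inflation until $\chi$ decays, and entropy is conserved afterwards. Let $T_0$ be the present temperature and $g_{s0}=3.9$. For the pivot scale $k=0.05\ {\rm Mpc}^{-1}$,

$$N=\ln\frac{T_0}{k}+\frac13\ln\frac{\pi^2g_{s0}HT_R}{90M^2}=61.2+\frac56\ln\frac mM+\frac16\ln(u\gamma). \tag{26}$$

The vacuum value $v$ has cancelled. We have neglected the duration of the waterfall, whose natural time scale is $1/m\sim10^{-2}/H$. A delay of one full e-folding would lower $n_s$ by $9\times10^{-4}$.

Solving (15) and (26) together for the example gives

$$m\approx3\times10^6\ {\rm GeV},\quad H\approx2\times10^4\ {\rm GeV},\quad v\approx10^{16}\ {\rm GeV},\quad T_R\approx10^3\ {\rm GeV}, \tag{27}$$

$$N\approx39,\qquad n_s\approx0.966,\qquad \frac{dn_s}{d\ln k}\approx-9\times10^{-4},\qquad r\approx10^{-20}. \tag{28}$$

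The inferred mass scales as $\hat t^{\,4/3}\hat\kappa^{-2/3}\hat h^{-10/3}$, and is about $10^8$ GeV if all three numbers equal one. The tilt hardly responds. As $m$ ranges from $3\times10^5$ to $3\times10^8$ GeV, $n_s$ moves only from $0.964$ to $0.969$. The tilt is thus a prediction of the model and cannot be fitted.

The value (28) lies $0.7\sigma$ below the combined Planck, ACT, SPT and BICEP/Keck result, $0.9682\pm0.0032$ [4]. Adding DESI data raises that result to $0.9728\pm0.0029$, which is $2.4\sigma$ from (28). With the later values quoted in [16], these differences become $1.2\sigma$ and $3.1\sigma$. The upward shift is tied to a tension between the CMB and BAO data sets [17]. If it is confirmed, the model will be disfavored.

The waterfall field has no moduli problem. It decays at a temperature far above that of nucleosynthesis, with soft terms of order $m_{3/2}$ and without a second point of enhanced symmetry.

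The theory may also contain true moduli with masses of order $m$. The waterfall shifts their minima by about $v^2/M$, so they receive a fraction of order $(v/M)^2$ of the energy. After $\chi$ decays, this fraction grows by a factor of order $M/v$ before they decay in turn. It remains parametrically small. For the values (27), their decay occurs near 1 GeV and is harmless for nucleosynthesis.

The heavy $\Phi_i$ are odd under the unbroken $Z_2$ and must be able to decay. One can identify this $Z_2$ with lepton parity, and choose lepton charges that allow operators $\chi\Phi_iLH_u/M$. These affect (3) only at order $m^4$.

A stable superpartner would be overproduced, as is common with late-decaying scalars [18]. We therefore assume that $R$-parity is violated, which lepton parity permits through $\bar u\bar d\bar d$.

## 6. Weak Scale Supersymmetry?

The absence of tuning does not depend on having superpartners as heavy as in (27). Add 2 to the $Z_7$ charge of each of the four fields, and give $W$ charge 1.

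The quartic superpotential and the quadratic Kähler potential are unchanged, and terms with one field remain forbidden. The unique cubic invariant becomes $\chi\Phi_1\Phi_2$, so the tadpole is still of order $m^3$. The $\chi$ axis is now first lifted by $\chi^{10}$. Hence $H\sim\epsilon^{1/4}m$, and the factor $\sqrt{m/M}$ in (15) becomes $(m/M)^{3/8}$.

With the couplings of the example, the minimum satisfies $9b^2-Ab-S=0$, where now $b=\lambda|\chi|^8/mM^7$. This gives $H=1.62\,\epsilon^{1/4}m$. For $\hat t=3$ we find

$$m\approx4\ {\rm TeV},\qquad H\approx100\ {\rm GeV},\qquad T_R\approx40\ {\rm MeV},\qquad N\approx34. \tag{29}$$

Here $\kappa x\approx8H^2$, so the single field treatment still holds at the percent level. Even with TeV soft masses, inflation needs no tuning and $\chi$ decays before nucleosynthesis.

This variant has two drawbacks. Any true moduli with TeV masses would again be dangerous. Its tilt, $n_s\approx0.96$, is also two to three standard deviations below the CMB value. Within this class of models, the measured tilt favors heavier superpartners.

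## 7. Conclusions

We have shown that supersymmetric hybrid inflation requires neither a tuned vacuum energy nor a modulus as its waterfall field. The most general theory of four fields with a $Z_7\times Z_3^R\times Z_2$ symmetry contains, on an open set of couplings, a flat inflaton direction, a critical point and an exit. A pole at the critical point controls the observable e-foldings, and all other operators are suppressed by powers of $m_{3/2}/M$. The amplitude fixes this one ratio. The tilt then follows, and agrees with the CMB measurement.

Several questions remain. Our treatment of the waterfall is homogeneous. We have excluded defects at the critical point, but not the possibility that later resonant effects scatter the field among the seven vacua of (9). Settling this requires a lattice calculation. We have also not supplied dark matter, a mechanism of baryogenesis, or a cancellation of the discrete anomalies, all of which depend on the rest of the spectrum.
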